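\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal T}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\title[Polygonal media and a single far-field pattern]{Unique determination of
arbitrary polygonal media and conductive interfaces by a single far-field pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a planar refractive index which is piecewise constant on an unknown
finite polygonal partition is determined by any one of its far-field patterns,
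provided that this pattern is not identically zero. The cells need not be convex or
nested, any number of them may meet at a vertex at any angles, the index may be
complex, and the total field may vanish at the vertices. Unknown conductive
coatings on disjoint closed polygons are determined at the same time. For a point
source no proviso is needed: one far-field pattern determines the index together
with an arbitrary polygonal network of conductive interfaces. The proof continues
the exterior field analytically through the medium and follows the mirror images of
its strongest singularities.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main results}

This paper is about recovering a planar polygonal medium, including its partition
into cells and its conductive interfaces, from one scattering experiment. We first
fix the class of media and then state the theorems.

\begin{defn}
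A \emph{polygonal medium} is a pair $(q,\eta)$ in which $q-1$ is a finite complex
linear combination of indicator functions of bounded polygons in $\mathbb R^2$, and
$\eta$ is a finite complex linear combination of arclength measures on bounded
segments. The medium has \emph{closed coatings} if $\eta$ is a linear combination
of the arclength measures of pairwise disjoint simple closed polygonal curves. The
case $\eta=0$ is included.
\end{defn}

Fix $k>0$. The incident wave $u^i$ is either \emph{entire}, meaning that
$\Delta u^i+k^2u^i=0$ in $\mathbb R^2$, or a \emph{point source}
$H_0^{(1)}(k|x-z|)$ with $z\notin\supp(q-1)\cup\supp\eta$. A \emph{total field} is
a function $u=u^i+u^s$ such that $u^s\in H^1_{\rm loc}(\mathbb R^2)$ and
\begin{equation}\label{eq:sca}
(\Delta+k^2)u^s=-\bigl(k^2(q-1)+\eta\bigr)u\ \text{ in }\mathbb R^2,\qquad
\lim_{r=|x|\to\infty}r^{1/2}(\partial_ru^s-\ii ku^s)=0 .
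\end{equation}
So $\Delta u+k^2qu=0$ away from the interfaces and the source. Across a segment
on which $\eta$ has density $\eta_e$, the field is continuous and its normal
derivative jumps by $-\eta_eu$. This is the conductive transmission condition of
\cite{CDL,DFL}. We write $u^\infty$ for the far-field pattern of $u^s$. Our results
hold for any solutions of \eqref{eq:sca}, so well-posedness plays no role. When two
media $(q_1,\eta_1)$ and $(q_2,\eta_2)$ are compared, $u_1$ and $u_2$ denote total
fields for the same $k$ and $u^i$.

\begin{thm}\label{thm:closed}
Let two polygonal media have closed coatings, and let $u^i$ be entire. If
$u_1^\infty=u_2^\infty\not\equiv0$, then $q_1=q_2$ and $\eta_1=\eta_2$.
\end{thm}

With $\eta_1=\eta_2=0$ this is a statement about the classical inverse medium
problem. A piecewise constant polygonal index is determined by every wave that it
scatters.

\begin{thm}\label{thm:source}
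Let $u^i$ be a point source. If two polygonal media satisfy
$u_1^\infty=u_2^\infty$, then $q_1=q_2$ and $\eta_1=\eta_2$.
\end{thm}

Theorem \ref{thm:closed} will be deduced from a result on arbitrary networks.

\begin{thm}\label{thm:network}
Let $u^i$ be entire, and let two polygonal media satisfy
$u_1^\infty=u_2^\infty\not\equiv0$.
\begin{enumerate}
\item[(i)] $\eta_1-\eta_2$ is supported on finitely many lines through one point.
\item[(ii)] If $\eta_1=\eta_2$, then $q_1=q_2$.
\item[(iii)] If $q_1=q_2$, then $u_1=u_2$, and this field vanishes on
$\supp(\eta_1-\eta_2)$.
\end{enumerate}
\end{thm}

\begin{rem}
The lines in (i) cannot be omitted. Take a homogeneous square that is symmetric in
the axis $x_2=0$, and let $u^i=\sin kx_2$. The total field is odd in $x_2$, so any
coating can be placed on that axis without changing it. We do not know whether, for
an entire wave and coatings that are not closed, $q$ and $\eta$ can both differ.
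Theorem \ref{thm:source} excludes this for a point source.
\end{rem}

\subsection{Invisibility}

The hypothesis $u^\infty\not\equiv0$ is needed for entire waves. A constant coating
on the boundary of $(0,\pi)^2$, with $q=1$, does not scatter
$\sin x_1\sin x_2$ at $k=\sqrt2$. With complex coefficients even a plane wave can
pass unseen. Indeed, if $f$ is continuous, piecewise affine and compactly
supported, then $u=e^{\ii kx\cdot d+f}$ solves \eqref{eq:sca} with
$u^i=e^{\ii kx\cdot d}$ and
\[
k^2q=-(\ii kd+\nabla f)\cdot(\ii kd+\nabla f),\qquad \eta=-\Delta f .
\]
In most situations, however, the hypothesis holds automatically.

\begin{prop}\label{prop:visible}
One has $u^\infty\not\equiv0$ in each of the following cases.
\begin{enumerate}
\item[(a)] $u^i\not\equiv0$ is entire, $\Im q\ge0$, $\Im\eta\ge0$ and
$\Im q\not\equiv0$.
\item[(b)] $u^i$ is a plane wave, and the convex hull of
$\supp(q-1)\cup\supp\eta$ has a vertex $p$ of one of two kinds. Either some coated
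segments end at $p$ and all have the same density, or none does and $q$ jumps across
at most three segments ending at $p$.
\end{enumerate}
\end{prop}

Only the true medium has to satisfy one of these conditions. Its competitor in
Theorem \ref{thm:closed} does not.

\subsection{Relation to earlier work and main contributions}

A sound-soft polyhedron is determined by one plane wave \cite{AR,CY,LZ}, and there
are counterparts for impedance polygons and polyhedra \cite{DLT,HV}. For curved
boundaries one wave is not enough, either for obstacles \cite{DLT} or for
homogeneous penetrable media \cite{WY}.

For penetrable polygons, uniqueness has been derived from the fact that corners
scatter \cite{BPS,EH,PSV}. This determines a convex polygonal support
\cite{EH,HSV}. Bl{\aa}sten and Liu \cite{BL} recovered a piecewise constant index
when the partition is known, or consists of nested convex polytopes, assuming that
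the total field does not vanish at the vertices. With finite element triangulations
in mind, they asked how far such results extend. The conductive versions are due to
Cao, Diao and Liu \cite{CDL,DCL}. Our starting point is the paper of Diao, Fei and
Liu \cite{DFL}. They proved a unique continuation principle at irrational conductive
corners and used it to determine convex irrational polygons. They also treated
convex nests and known cell partitions under a non-vanishing condition on the field
or its gradient. Recently Ruff and Xiao \cite{RX} analysed corners split into two
sectors and recovered convex hulls.

All of these arguments for media seek a contradiction at one corner. When the
partition is unknown, the difference of two media can have any number of sectors at
each corner. Three sectors already suffice to cancel the leading term of the corner
asymptotics, and the examples above show that a conductive junction can be
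invisible to all orders. The contributions of this paper are as follows.
\begin{enumerate}
\item[a)] We determine an arbitrary unknown polygonal partition and the index on
it, with no condition on convexity, angles, junctions or zeros of the field.
\item[b)] We determine closed coatings from any scattered entire wave, and
arbitrary conductive networks from one point source. For cellwise constant indices
the latter includes the cell partition that is assumed known in \cite{CDL,DFL}.
\item[c)] We replace the local corner argument by a global one.
\end{enumerate}

The argument in c) runs as follows. A field with $u^\infty\not\equiv0$ is singular
at some vertex. Its strongest singularities form a finite set $K$, which can be read
off from the analytic continuation of the exterior field. Each interface produces a
weaker mirror image of $K$. If two media have the same far field, the images
produced by their difference must cancel. We show that they cannot do so at the
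vertex of the difference that is farthest from a point of $K$.

Several tools are borrowed. The representation of solutions is Vekua's \cite{Vek}.
Continuation by Volterra equations and reflected singularities goes back to Lewy
\cite{Lew}; see also Millar \cite{Mil} and, for the branching of continued wave
fields, Assier and Shanin \cite{AS}. Reflection along paths underlies the obstacle
results \cite{AR,DLT,HV,LZ}. The use of extreme points in Lemma \ref{lem:far} is
modelled on Titchmarsh's convolution theorem. Our method is planar and needs
piecewise constant coefficients. It does not cover the three-dimensional results of
\cite{BL} or the variable indices allowed in \cite{DFL}.

Section \ref{sec:2} constructs the continuation for one medium. Section
\ref{sec:3} derives identities for two media with the same far field, and Section
\ref{sec:4} proves the results stated above.

\section{Analytic continuation of the total field}\label{sec:2}

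Identify $\mathbb R^2$ with $\mathbb C$. Put $x^+=x$, $x^-=\bar x$ and
$\partial_\pm=\partial/\partial x^\pm$. A function has \emph{type} $\pm$ if it is
holomorphic in $x^\pm$. Its derivatives and primitives are taken in that variable.

Choose finitely many lines which enclose at least one bounded region. They cut the
plane into open convex \emph{cells}, open \emph{edges} and \emph{vertices}. We take
enough lines that $q$ is constant on each cell, $\eta$ is carried by the edges with
a constant density $\eta_e$ on each, and the source, if there is one, is a vertex.
An edge is \emph{coated} if $\eta_e\ne0$. In a cell $C$ we have
\[
\partial_+\partial_-u=c_Cu,\qquad c_C=-k^2q|_C/4 .
\]

We use two standard regularity facts. First, $u|_C$ extends analytically across each
edge of $C$. Indeed, the even and odd parts of $u$ with respect to the edge solve a
weakly coupled elliptic system with constant coefficients and Robin and Dirichlet
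conditions, so they are analytic up to the edge \cite[Chapter 6]{Mor}. Second, at a
vertex $v$ other than the source,
\begin{equation}\label{eq:grad}
|\nabla u(x)|=O(|x-v|^{-1/4}).
\end{equation}
To see this, note that the traces of $u$ lie in every $L^s$ with $s<\infty$. Hence
$\Delta u\in W^{-1,s}$ and $u\in C^{3/4}$ near $v$. Now rescale the local gradient
estimate for $u-u(v)$.

\subsection{Volterra operators and the transfer across an edge}

For $l\ge1$ let $\T^l$ be the class of operators
\[
PF(t)=\int_b^t\mathcal K(t,w)F(w)\,dw
\]
whose kernel is entire and divisible by $(t-w)^{l-1}$. Changing $b$ changes $PF$ by
an entire function. Thus $P$ acts on holomorphic germs \emph{modulo entire
functions}, and this action commutes with analytic continuation. All identities
involving such operators are understood in this sense.

Let $I\in\T^1$ be integration. Every $P\in\T^l$ satisfies $P\equiv\varrho I^l$
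modulo $\T^{l+1}$ for an entire function $\varrho$, its \emph{symbol}. We have
$\T^j\T^l\subset\T^{j+l}$, and symbols multiply. In particular
$\mathbb C+\T^1$ is commutative modulo $\T^3$. The Neumann series shows that
$1+\T^1$ is a group. The operators act on functions of either type, and an
isometry of the plane transports each class $\T^l$ to itself.

Fix a base point $b_C$ in every cell, and a \emph{centre} $o\in\mathbb C$.

\begin{lem}\label{lem:vekua}
In each cell $C$ there are functions $h_C^\pm$ of type $\pm$ such that
\begin{equation}\label{eq:vekua}
u=\sum_{n\ge0}\frac{c_C^n}{n!}
\Bigl[\bigl((x-o)^-\bigr)^nI^nh_C^++\bigl((x-o)^+\bigr)^nI^nh_C^-\Bigr],
\end{equation}
where $I$ is integration from $b_C$. They depend only on $u|_C$, $c_C$ and $o$, and
they extend across the edges of $C$. They are entire if and only if $u|_C$ extends
to an entire solution. A change of centre acts on each of them by an element of
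$1+\T^1$. Near a vertex $v$ of $C$,
\begin{equation}\label{eq:hprime}
(h_C^\pm)'=\partial_\pm u+O\bigl(\bigl|\log|x-v|\bigr|\bigr).
\end{equation}
\end{lem}

\begin{proof}
A solution in a simply connected domain $G$ has the form $U(x,\bar x)$, with $U$
holomorphic on $G\times\{\bar x:x\in G\}$ \cite[Chapter 1]{Vek}. This applies to
$C$, and to $C$ enlarged slightly across an edge. Write $b=b_C$. For $o=b$ take
\[
h^+(x)=U(x,\bar b)-\tfrac12u(b),\qquad h^-(x)=U(b,\bar x)-\tfrac12u(b).
\]
The two sides of \eqref{eq:vekua} then solve the same Goursat problem, so they
agree. For another centre apply $\exp(c_C(o-b)^\mp I)$ to $h^\pm$.

Differentiating \eqref{eq:vekua} shows that $\partial_\pm u-(h^\pm)'$ is a bounded
function plus integrals of $(h^+)'$ and $(h^-)'$ over $[b,x]$ against bounded
kernels. Since $|\nabla u|=O(|x-v|^{-1})$ at every vertex, Gronwall's inequality
gives \eqref{eq:hprime}.
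\end{proof}

\begin{lem}\label{lem:transfer}
Let $e$ be an edge with unit direction $\omega$, with the cell $C$ on its right and
$C'$ on its left. Let $R$ be the reflection in its line, and put
$a=c_{C'}-c_C$ and $\kappa=\ii\eta_e/2$. Near $e$,
\begin{equation}\label{eq:transfer}
h_{C'}^\pm=D^\pm h_C^\pm+F^\pm(h_C^\mp\circ R),\qquad
D^\pm\in1+\T^1,\quad F^\pm\in\T^1 .
\end{equation}
If $\kappa=0$ then $F^\pm\in\T^2$. If $a=\kappa=0$ then $D^\pm=1$ and $F^\pm=0$.
If $o$ lies on the line of $e$, then in the variable $t=\omega^{\mp1}(x-o)^\pm$, and
modulo $\T^3$,
\begin{equation}\label{eq:DF}
D^\pm\equiv(1\pm\kappa I_t)\exp(-atI_t+aI_t^2),\qquad
F^\pm\equiv\pm\kappa I_t(1-atI_t)-aI_t^2 .
\end{equation}
Here $I_t=\omega^{\mp1}I$ is integration in $t$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:vekua} we may assume that $o$ is on the line, and then that $o=0$
and $\omega=1$. Write $c=c_C$ and $c'=c_{C'}$, and put
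\[
E_c=\sum_{n\ge0}\frac{(ct)^n}{n!}I^n,\qquad
\Lambda_c=\partial\,(1-cI^2),\qquad Q=E_{c'}^{-1}E_c .
\]
On $e$, formula \eqref{eq:vekua} gives
\[
u=E_c(h_C^++h_C^-),\qquad(\partial_+-\partial_-)u|_C=E_c\Lambda_c(h_C^+-h_C^-).
\]
The normal derivative is $\ii(\partial_+-\partial_-)$. So the transmission
conditions read
\begin{align*}
h_{C'}^++h_{C'}^-&=Q(h_C^++h_C^-),\\
h_{C'}^+-h_{C'}^-&=\Lambda_{c'}^{-1}Q\Lambda_c(h_C^+-h_C^-)
+2\kappa\Lambda_{c'}^{-1}Q(h_C^++h_C^-).
\end{align*}
Integration by parts shows that $P\mapsto IP\partial$ preserves each $\T^l$ and the
symbols. Also $I\circ t=tI-I^2$. Hence, modulo $\T^3$,
\[
Q\equiv\exp(-atI),\quad IQ\partial\equiv Q+aI^2,\quad
\Lambda_{c'}^{-1}Q\Lambda_c\equiv Q+2aI^2,\quad\Lambda_{c'}^{-1}Q\equiv IQ .
\]
Adding and subtracting the two conditions gives the assertions on $e$. They extend
off $e$ because $h_C^\mp\circ R$ has type $\pm$ and equals $h_C^\mp$ on $e$.
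\end{proof}

\subsection{The strongest singularities}

Let $f$ have type $\pm$ along a segment, up to but not including its end point $y$.
We write $f\in H^j$ if $f^{(j)}$ is square integrable on the segment near $y$. We
write
\[
\sigma_j(f)=\sigma\quad\text{if}\quad
f^{(j+1)}-\frac{\sigma}{(x-y)^\pm}\ \text{ is square integrable there.}
\]
If $\sigma_j(f)$ exists then $f\in H^j$. Moreover $\sigma_j(f)=0$ if and only if
$f\in H^{j+1}$. An operator $P\in\T^l$ with symbol $\varrho$ maps $H^j$ into
$H^{j+l}$. By the Leibniz and chain rules,
\begin{equation}\label{eq:rules}
\sigma_{j+l}(Pf)=\varrho(y)\,\sigma_j(f),\qquad
\sigma_j(g\circ R)=\omega^{\mp2j}\sigma_j(g).
\end{equation}
In the second formula $g$ has type $\mp$, $R$ is the reflection in a line of
direction $\omega$, and $\sigma_j(g)$ is taken on the reflected segment.

We write $h^\pm$ for the piecewise defined function equal to $h_C^\pm$ in each $C$.

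\begin{lem}\label{lem:vertex}
Fix a vertex $v$, a sign and $j\ge0$. Suppose that $h^\pm\in H^j$ on every segment
that lies in a closed cell and ends at $v$, and that the jumps of $h^\pm$ across the
edges at $v$ are in $H^{j+1}$. Then $\sigma_j(h^\pm)$ exists on all these segments
and has the same value on each.
\end{lem}

\begin{proof}
Near $v$, subtract from $h^\pm$ the Cauchy integrals of its jumps. The remainder has
type $\pm$ in a punctured disc. It is square integrable there by \eqref{eq:hprime},
so it extends to $v$. Differentiate $j+1$ times and integrate by parts. Then
$(h^\pm)^{(j+1)}$ is the sum of a regular function, a rational function with its
only pole at $v$, and Cauchy integrals of $L^2$ densities. The last terms are in
$L^2$ on every segment, by M.~Riesz's theorem and Hilbert's inequality. Since
$h^\pm\in H^j$, the pole is at most simple.
\end{proof}

Let $m$ be the supremum of those $j$ for which $h^+$ and $h^-$ lie in $H^j$ on every
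bounded segment in every closed cell. By \eqref{eq:hprime}, $m\ge0$. Suppose that
$m<\infty$. By \eqref{eq:transfer} the jumps are in $H^{m+1}$, so Lemma
\ref{lem:vertex} defines
\[
\mu^\pm(y)=\sigma_m(h^\pm)\ \text{ at }y,\qquad K=\supp\mu^+\cup\supp\mu^- .
\]
Here $\mu^\pm(y)=0$ if $y$ is not a vertex. The set $K$ is finite, and it is not
empty because $m$ is maximal. None of these objects depends on the centre. For a
point source, \eqref{eq:grad} and \eqref{eq:hprime} give
\begin{equation}\label{eq:source}
m=0,\qquad K=\{z\},\qquad\mu^+(z)=\mu^-(z)=\ii/\pi .
\end{equation}

\begin{lem}\label{lem:finite}
If $u^i$ is entire and $u^\infty\not\equiv0$, then $m<\infty$.
\end{lem}

\begin{proof}
Suppose that $m=\infty$, and fix $r>0$. For a function $f$ on a bounded edge $e$ put
$|f|_n=r^n\|f^{(n)}\|_{L^2(e)}/n!$. We first show that each $P\in\T^1$, with base
point on $e$, satisfies
\begin{equation}\label{eq:compact}
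|Pf|_n\le\varepsilon_n\max_{j<n}|f|_j\quad(n\ge1),\qquad\varepsilon_n\to0 .
\end{equation}
Write $P=\sum_{l\ge1}\varrho_lI^l$. Then
\[
|Pf|_n\le\sum_{i=0}^n\sum_{l\ge1}\frac{r^i\|\varrho_l^{(i)}\|_\infty}{i!}\,
|I^lf|_{n-i}.
\]
If $l\le n-i$, the last factor equals $\binom{n-i}{l}^{-1}r^l|f|_{n-i-l}/l!$.
Otherwise it is at most $(r+|e|)^l|f|_0/l!$. The kernel of $P$ is entire, so
$\sum_{i,l}\|\varrho_l^{(i)}\|_\infty r^i(r+|e|)^l/(i!\,l!)<\infty$. Dominated
convergence gives \eqref{eq:compact}.

Let $X_n$ be the sum of $|h_C^\pm|_n$ over both signs, all bounded edges and both
adjacent cells. Take a disc $B$ that contains the $2r$-neighbourhood of the closed
bounded edges. In $B$, the function $h^\pm$ is a regular function plus the Cauchy
integrals of its jumps. Differentiate $n$ times and integrate by parts. The poles at
the vertices cancel because $h^\pm\in H^n$. The jumps on unbounded edges are entire,
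since $a=\kappa=0$ there. By Cauchy's estimates, these jumps, the end point terms on
$\partial B$ and the regular function contribute $O(1)$ to $X_n$. Now
\eqref{eq:transfer}, \eqref{eq:compact} and the $L^2$ bound for Cauchy integrals
give
\[
X_n\le C\bigl(1+\varepsilon_n\max_{j<n}X_j\bigr).
\]
So $X_n$ is bounded. As $r$ is arbitrary, $h_C^\pm$ are entire for every cell with a
bounded edge, and then for every cell by \eqref{eq:transfer}. It follows that $u^s$
agrees near infinity with an entire solution of the Helmholtz equation. An entire
radiating solution is zero \cite{CK}, so $u^\infty\equiv0$.
\end{proof}

From now on we assume that $m<\infty$.

\subsection{Branches and monodromy}

Let $\Gamma$ be the countable group generated by the reflections in our lines. A
polygonal path is \emph{admissible} if none of its segments lies in a $\Gamma$-image
of one of the lines, and none of its points, except possibly the last, is a
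$\Gamma$-image of a vertex. This property is invariant under $\Gamma$. Every point
of the plane can be reached by an admissible path from any point that is not a
$\Gamma$-image of a vertex.

\begin{lem}\label{lem:branch}
Let $\gamma$ be an admissible path from a point of $\overline C$ to $y$. Then
$h_C^\pm$ continues analytically along $\gamma$, the end point excluded. On a
terminal segment of $\gamma$ the resulting \emph{branch} is a finite sum
\begin{equation}\label{eq:branch}
h_C^{\pm,\gamma}=h^\pm+\sum_bP_b(h^{\epsilon_b}\circ g_b),\qquad
g_b\in\Gamma,\quad P_b\in\T^1 ,
\end{equation}
where the sign $\epsilon_b$ is such that the term has type $\pm$. Moreover
$P_b\in\T^2$ unless $g_b$ is a product, possibly empty, of reflections in coated
edges. In particular,
\begin{equation}\label{eq:mu}
\sigma_m(h_C^{\pm,\gamma})=\mu^\pm(y),
\end{equation}
and two branches of the same type on the same terminal segment differ by an element
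of $H^{m+1}$.
\end{lem}

\begin{proof}
There is nothing to prove if $\gamma$ stays in $\overline C$. Otherwise it first
leaves through an edge into a cell $C'$. Let $\gamma'$ be the rest of the path. By
\eqref{eq:transfer},
\[
h_C^\pm=(D^\pm)^{-1}h_{C'}^\pm-(D^\pm)^{-1}F^\pm(h_C^\mp\circ R).
\]
So it suffices to continue $h_{C'}^\pm$ along $\gamma'$, which enters $C'$, and
$h_C^\mp$ along $R\gamma'$, which enters $C$. Repeat this step. We obtain a binary
tree of trajectories, each of which follows $\gamma$ and is transmitted or reflected
at every edge that it would cross. By admissibility no trajectory meets a vertex
before its end.

The tree is finite. To see this, consider a sufficiently short piece of a trajectory
that comes from one straight segment of $\gamma$. If it meets edges more than once,
then it lies in a small disc about a vertex $v$, and all its reflections fix $v$. It
unfolds to a straight segment, so its polar angle about $v$ has total variation less
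than $\pi$. Consecutive meetings occur on different edges at $v$, so their number is
bounded. The tree therefore has bounded height. Its leaves give \eqref{eq:branch},
with one factor $F^\pm$ for each reflection.
\end{proof}

Let $p$ be a vertex. Number the edges at $p$ counterclockwise and direct them away
from $p$. Let $\omega_j,a_j,\kappa_j,R_j$ be their data from Lemma
\ref{lem:transfer}, and put
\begin{equation}\label{eq:N}
\begin{gathered}
A_p^\pm=\sum_ja_j\omega_j^{\mp2},\qquad B_p^\pm=\sum_j\kappa_j\omega_j^{\mp1},\\
N_p^\pm(y)=\bigl(\pm B_p^\pm-A_p^\pm(y-p)^\pm\bigr)\mu^\pm(y)
\pm\sum_j\kappa_j\omega_j^{\mp(2m+1)}\mu^\mp(R_jy).
\end{gathered}
\end{equation}

\begin{lem}\label{lem:monodromy}
Let $\beta$ lead from a cell $C$ to a point near $p$, let $\lambda$ be a small loop
that crosses each edge at $p$ once, counterclockwise, and let $\gamma$ lead on to
$y$. If $\beta\lambda\gamma$ is admissible, then
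\[
\sigma_{m+1}\bigl(h_C^{\pm,\beta\gamma}-h_C^{\pm,\beta\lambda\gamma}\bigr)
=N_p^\pm(y).
\]
\end{lem}

\begin{proof}
The difference lies in $H^{m+1}$, so the assertion does not depend on the centre.
Take $o=p$. By telescoping \eqref{eq:transfer}, a branch equals $h^\pm$ minus one
term for each crossing of an edge. The term for a crossing out of a cell $G$ is
\[
(D^\pm-1)h_G^\pm+F^\pm(h_G^\mp\circ R),
\]
continued along the rest of the path. Now compare the two paths. The crossings on
$\gamma$ give identical terms. For a crossing on $\beta$ the two terms differ by
operators in $\T^1$ applied to differences of branches, hence by an element of
$H^{m+2}$. The crossings on $\lambda$ remain. By \eqref{eq:DF}, \eqref{eq:rules} and
\eqref{eq:mu} they contribute $N_p^\pm(y)$.
\end{proof}

\section{Two media with the same far-field pattern}\label{sec:3}

In this section $u_1^\infty=u_2^\infty$, and either $u^i$ is a point source or the
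common pattern is not zero. We use the same lines and base points for both media.
The prefix $\delta$ denotes a quantity for the first medium minus the same quantity
for the second. Put
\[
E=\supp\delta q\cup\supp\delta\eta .
\]
By Rellich's lemma, $u_1=u_2$ in the unbounded cells. By Holmgren's theorem this
equality passes from cell to cell along any path that avoids $E$ and the vertices.

The two fields thus have the same branches issuing from an unbounded cell. By
\eqref{eq:mu} they have the same $m$, $\mu^\pm$ and $K$. Lemma \ref{lem:monodromy}
then gives
\begin{equation}\label{eq:balance}
\delta N_p^\pm(y)=0\qquad\text{for every vertex $p$ and every }y\in\mathbb C .
\end{equation}

\subsection{A farthest pair}

Let $G$ be a non-empty finite union of closed bounded edges and cells, and let $p$
be an extreme point of $\conv G$. Then $p$ is a vertex. The smallest closed convex
sector at $p$ that contains $G$ near $p$ has opening less than $\pi$. We call the
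edges $e_1,\dots,e_s$ at $p$ that lie in this sector, in counterclockwise order, the
\emph{fan} of $G$ at $p$. The edges $e_1$ and $e_s$ lie in $G$. As before, $R_j$
denotes the reflection in the line of $e_j$.

\begin{lem}\label{lem:far}
Let $Z\ne\emptyset$ be finite, and let $(p,x_0)$ maximize $|p-x|$ over $G\times Z$.
Then $p$ is an extreme point of $\conv G$. Let $e_1,\dots,e_s$ be the fan at $p$, and
let $\Sigma$ be the circle about $p$ through $x_0$. To each non-empty
$S\subset Z\cap\Sigma$ one can assign a number $w(S)$ and points
$y_1,y_s\in\Sigma$, the \emph{extreme images} of $S$, with the following properties.
\begin{enumerate}
\item[(a)] $R_jy_1\in S$ if and only if $j=1$, and $R_jy_s\in S$ if and only if
$j=s$.
\item[(b)] If $s\ge2$, then $y_1\ne y_s$, and $w(S')>w(S)$ for every
$S'\subset Z\cap\Sigma$ that contains both points. In particular, one of the extreme
images of $Z\cap\Sigma$ lies outside $Z$.
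\end{enumerate}
\end{lem}

\begin{proof}
The set $G$ lies in the closed disc about $x_0$ whose boundary passes through $p$,
so $p$ is extreme. Let $\theta_1<\dots<\theta_s$ be the angles of the fan, and
describe the points of $Z\cap\Sigma$ by their polar angles $\psi$ about $p$. Moving
from $p$ along $e_1$ or $e_s$ does not increase the distance to any of these points.
Hence $\cos(\theta_1-\psi)>0$ and $\cos(\theta_s-\psi)>0$. We can therefore choose
the angles as real numbers so that
\[
|\theta_j-\psi|<\pi/2\qquad\text{for all $j$ and all }\psi .
\]
The reflection $R_j$ sends the angle $\psi$ to $2\theta_j-\psi$. We have
\[
|(2\theta_j-\psi)-(2\theta_l-\psi')|
\le|\theta_j-\psi|+|\theta_j-\theta_l|+|\theta_l-\psi'|<2\pi,
\]
and also $|(2\theta_j-\psi)-\psi'|<\pi$ and $|\psi-\psi'|<\pi$. So two of the numbers
$\psi$ and $2\theta_j-\psi$ describe the same point only if they are equal.

Regard $S$ as a set of angles and put $w(S)=\max S-\min S$. Let $y_1$ have the angle
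$2\theta_1-\max S$, and let $y_s$ have the angle $2\theta_s-\min S$. These are the
smallest and the largest of the numbers $2\theta_j-\psi$ with $\psi\in S$, and each
is attained only once. This proves (a). Their difference is
$w(S)+2(\theta_s-\theta_1)$, which proves (b).
\end{proof}

Call a line a \emph{mirror} if the reflection in it preserves $K$. Every mirror
passes through the centroid of $K$.

\begin{lem}\label{lem:mirror}
Give each bounded edge a complex weight $\chi$, and each unbounded edge the weight
zero. Suppose that for every vertex $p$, every $y\notin K$ and both signs,
\begin{equation}\label{eq:weights}
\sum_j\chi_j\,\omega_j^{\mp(2m+1)}\mu^\mp(R_jy)=0,
\end{equation}
where the sum runs over the edges at $p$. Then every edge of non-zero weight lies on
a mirror.
\end{lem}

\begin{proof}
Edges on mirrors contribute nothing to \eqref{eq:weights}. Let $G$ be the union of
the other closed edges of non-zero weight, and suppose that $G\neq\emptyset$. Apply
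Lemma \ref{lem:far} with $Z=K$. If $s=1$, take $y\in R_1K\setminus K$. If $s\ge2$,
take an extreme image $y\notin K$ of $K\cap\Sigma$. In both cases, for a suitable
sign, \eqref{eq:weights} has exactly one non-zero term. This is a contradiction.
\end{proof}

\subsection{The identity at an extreme vertex}

Suppose that $E\ne\emptyset$, and let $p$ be an extreme point of $\conv E$. Take $p$
as the origin and as the centre. Let $e_1,\dots,e_s$ be the fan of $E$ at $p$, with
$e_j$ between the cells $C_{j-1}$ and $C_j$. Both $C_0$ and $C_s$ can be reached from
infinity without meeting $E$. So the media and the fields agree in these two cells.

Let $\alpha$ be an admissible path near $p$, from $C_0$ to $C_s$, that crosses
$e_1,\dots,e_s$ once each. Continue the identities \eqref{eq:transfer} for these
edges and substitute each into the next. This expresses $h_{C_s}^\pm$ as a sum of
terms $L_J^\pm(h_J\circ g_J)$, one for each subset $J=\{j_1<\dots<j_r\}$ of
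$\{1,\dots,s\}$. Here $g_J=R_{j_1}\cdots R_{j_r}$. The operator $L_J^\pm$ is a
product of transported operators, with a factor $F$ for each $j\in J$ and a factor
$D$ for each $j\notin J$. The germ $h_J$ is a branch of $h_{C_0}^+$ or $h_{C_0}^-$
along an admissible path that depends only on $\alpha$ and $J$. It is therefore the
same for both media. Subtracting the two expressions gives
\begin{equation}\label{eq:local}
\sum_J\delta L_J^\pm(h_J\circ g_J)=0 .
\end{equation}
By Lemma \ref{lem:branch}, this identity continues along every admissible extension
of $\alpha$. If the extension ends at $y$, then $h_J$ becomes a branch ending at
$g_Jy$. We write $L_j$ for $L_{\{j\}}$.

\begin{lem}\label{lem:symbols}
Suppose that $\delta\kappa_j=0$ for all $j$. Then $s\ge2$, and the following hold.
\begin{enumerate}
\item[(a)] $\delta L_\emptyset^\pm\equiv-\delta A_p^\pm\,x^\pm I$ modulo $\T^2$. If
$\delta A_p^\pm=0$ for one sign, then $\delta L_\emptyset^\pm\in\T^3$ for that sign.
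\item[(b)] $\delta L_j^\pm\in\T^2$. If $\delta A_p^+=\delta A_p^-=0$, or if the fan
is uncoated, then $\delta L_1^\pm$ and $\delta L_s^\pm$ have non-zero constant
symbols.
\item[(c)] If $|J|\ge2$, then $\delta L_J^\pm\in\T^3$, and $\delta L_J^\pm\in\T^4$
when the fan is uncoated.
\end{enumerate}
\end{lem}

\begin{proof}
Near $p$ we have $E=\supp\delta q$. The sector is minimal, so $s\ge2$,
$\delta a_1\ne0$ and $\delta a_s\ne0$. Edges at $p$ outside the fan have
$\delta a=0$. By \eqref{eq:DF} and commutativity modulo $\T^3$,
\begin{equation}\label{eq:Lempty}
L_\emptyset^\pm\equiv\prod_{j=1}^s\bigl(1\pm\kappa_j\omega_j^{\mp1}I\bigr)\cdot
\exp\Bigl(\sum_{j=1}^sa_j\omega_j^{\mp2}\,(-x^\pm I+I^2)\Bigr)\pmod{\T^3}.
\end{equation}
This gives (a). For $J\ne\emptyset$ we have $L_J^\pm\in\T^{|J|}$, with a symbol that
involves only the $\kappa_j$ and the directions. Hence
$\delta L_J^\pm\in\T^{|J|+1}$. If the fan is uncoated, then $L_J^\pm\in\T^{2|J|}$.

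Finally, $L_1^\pm=D_s^\pm\cdots D_2^\pm F_1^\pm$, while $L_s^\pm$ is $F_s^\pm$ times
the transport of $D_{s-1}^\mp\cdots D_1^\mp$ by $R_s$. In the variable $t$ of $e_1$
and of $e_s$ respectively, \eqref{eq:DF} gives, modulo $\T^3$,
\[
\delta L_1^\pm\equiv-\bigl(\delta a_1\pm\kappa_1\omega_1^{\pm2}\,\delta A_p^\pm\,t
\bigr)I_t^2,\qquad
\delta L_s^\pm\equiv-\bigl(\delta a_s\pm\kappa_s\omega_s^{\mp2}\,\delta A_p^\mp\,t
\bigr)I_t^2 .
\]
This proves the rest of (b).
\end{proof}

\begin{lem}\label{lem:A}
Suppose that $\delta\kappa_j=0$ for all $j$. Suppose also that $p$ belongs to a pair
maximizing $|p-x|$ over $E\times K$, or that $K=\{x\}$ with $x\ne p$. Then
$\delta A_p^+$ and $\delta A_p^-$ are not both zero.
\end{lem}

\begin{proof}
Suppose that both are zero. Continue \eqref{eq:local} to a point $y$ and apply
$\sigma_{m+2}$. By Lemma \ref{lem:symbols} only the sets $J=\{j\}$ contribute, and
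\begin{equation}\label{eq:second}
\sum_{j=1}^s\varrho_j^\pm(y)\,\mu^\mp(R_jy)=0,
\end{equation}
where $\varrho_s^\pm$ is a non-zero constant. In the first case let $y$ be the
extreme image $y_s$ of $K\cap\Sigma$. In the second case let $y=R_sx$, and note that
$R_jR_s$ is a non-trivial rotation about $p$ for $j<s$. In both cases $R_jy\in K$
exactly when $j=s$. This contradicts \eqref{eq:second} for one of the signs.
\end{proof}

\section{The proofs of Theorems \ref{thm:closed}--\ref{thm:network} and Proposition
\ref{prop:visible}}\label{sec:4}

\begin{proof}[Proof of Theorem \ref{thm:network}]
The proofs of (i) and (ii) use only the setting of Section \ref{sec:3}. They
therefore apply to a point source as well.

For $y\notin K$, identity \eqref{eq:balance} is \eqref{eq:weights} with
$\chi=\delta\kappa$. By Lemma \ref{lem:mirror}, $\delta\eta$ is supported on mirrors.
This proves (i). If $q_1=q_2$, then $E$ is a finite union of segments on concurrent
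lines, so its complement is connected. Hence $u_1=u_2$ everywhere, and
\eqref{eq:sca} gives $u_1\,\delta\eta=0$. This proves (iii).

For (ii), let $\eta_1=\eta_2=\eta$ and suppose that $\delta q\ne0$. The two signs
play symmetric roles, so we may assume that $\mu^+\not\equiv0$.

\medskip
\noindent\textbf{Part 1: $\delta A^+\equiv0$ and $\mu^-\equiv0$.}
Identity \eqref{eq:balance} now reads
\[
\delta A_p^\pm\,(y-p)^\pm\mu^\pm(y)=0 .
\]
If $\mu^\pm\not\equiv0$, then $\delta A_p^\pm=0$ at all vertices but at most one.
Reversing an edge changes the sign of $a$ and preserves $\omega^2$, so
$\sum_p\delta A_p^\pm=0$. Hence $\delta A_p^\pm=0$ at every vertex. This applies to
the sign $+$. By Lemma \ref{lem:A} there is an extreme point $p$ of $\conv E$ with
$\delta A_p^-\ne0$. Consequently $\mu^-\equiv0$.

(If $\delta q$ is real, then $\delta A_p^-=\overline{\delta A_p^+}$, and we already
have a contradiction.)

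\medskip
\noindent\textbf{Part 2: $\eta=0$.}
Let $p$ be any extreme point with $\delta A_p^-\ne0$. Continue \eqref{eq:local}, with
the sign $-$, along two paths that have the same terminal segment and end at
$y\neq p$. Subtract the results, and let $f$ be the difference of the two branches
$h_\emptyset$. All differences of branches lie in $H^{m+1}$. Lemma
\ref{lem:symbols} therefore gives $(x-p)^-If\in H^{m+3}$, and so $f\in H^{m+2}$. By
Lemma \ref{lem:monodromy}, $N_v^-(y)=0$ at every vertex $v$. That is,
\begin{equation}\label{eq:noeta}
\sum_j\kappa_j\,\omega_j^{2m+1}\mu^+(R_jy)=0\qquad(y\ne p),
\end{equation}
where the sum runs over the edges at $v$.

Suppose that $\eta\ne0$. Apply Lemma \ref{lem:far} with $G=\supp\eta$ and $Z=K$, and
let $v$ be the vertex it provides. If the fan at $v$ has at least two edges, then
the sum in \eqref{eq:noeta} is non-zero at both extreme images of $K\cap\Sigma$. If
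it has one edge, then the sum is non-zero at every point of $R_1K$. So we have a
contradiction unless $K$ is a single point $x$. In that case $\conv E$ has at least
two extreme points other than $x$, and $\delta A^-\ne0$ at both by Lemma
\ref{lem:A}. Then \eqref{eq:noeta} holds for every $y$, which is again a
contradiction.

\medskip
\noindent\textbf{Part 3: conclusion.}
Now $\eta=0$ and $h^-\in H^{m+1}$. By \eqref{eq:transfer} the jumps of $h^-$ lie in
$H^{m+2}$. Lemma \ref{lem:vertex} thus defines a finitely supported function
$\nu=\sigma_{m+1}(h^-)$. By \eqref{eq:branch}, every branch of type $-$ that ends at
$y$ has $\sigma_{m+1}$ equal to $\nu(y)$.

Apply Lemma \ref{lem:far} with $G=E$ and $Z=\supp\mu^+\cup\supp\nu$, and consider
\eqref{eq:local} at the vertex it provides. Apply $\sigma_{m+2}$ for the sign $-$ and
$\sigma_{m+3}$ for the sign $+$. Since $\delta A^+\equiv0$ and the fan is uncoated,
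Lemma \ref{lem:symbols} gives
\[
\sum_{j=1}^s\varrho_j^-(y)\,\mu^+(R_jy)=d^-(y)\,\nu(y),\qquad
\sum_{j=1}^s\varrho_j^+(y)\,\nu(R_jy)=d^+(y)\,\mu^+(y)
\]
for certain functions $\varrho_j^\pm$ and $d^\pm$, where $\varrho_1^\pm$ and
$\varrho_s^\pm$ are non-zero constants. Put $S^+=\supp\mu^+\cap\Sigma$ and
$S^-=\supp\nu\cap\Sigma$. At least one of these sets is not empty. By the two
identities and Lemma \ref{lem:far}(a), the extreme images of either set lie in the
other. So both sets are non-empty, and Lemma \ref{lem:far}(b) gives
$w(S^+)<w(S^-)<w(S^+)$. This contradiction proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Suppose that $\delta\eta\ne0$. By Theorem \ref{thm:network}(i) its support lies on
lines through one point. Let $p$ be a point of the support farthest from that point.
Exactly one edge at $p$ has $\delta\eta_e\ne0$. On the other hand, each medium has
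either no coated edge at $p$, or two coated edges of equal density. The difference of
two such configurations is non-zero on no edge or on at least two. Hence
$\delta\eta=0$, and Theorem \ref{thm:network}(ii) gives $\delta q=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:source}]
Recall \eqref{eq:source}. By the proof of Theorem \ref{thm:network}(ii), it suffices
to show that $\delta\eta=0$. Suppose that this fails. By the proof of Theorem
\ref{thm:network}(i), $\delta\eta$ is supported on lines through $z$. Note that
$z\notin E$.

\medskip
\noindent\textbf{Part 1: the extreme points of $\conv E$.}
Suppose that exactly one edge at a vertex $p$ has $\delta\kappa\ne0$. Let $\omega$ be
its direction and write $z=p+t_0\omega$, with $t_0\in\mathbb R\setminus\{0\}$. Then
\eqref{eq:balance} at $y=z$ gives
\begin{equation}\label{eq:tip}
\delta A_p^\pm\,\omega^{\pm2}t_0=\pm2\,\delta\kappa\ne0 .
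\end{equation}
A point of $\supp\delta\eta$ farthest from $z$ is such a vertex. Hence
$\delta q\ne0$, and $\conv E$ has at least three extreme points.

Let $p$ be any of them. The fan at $p$ contains at most one edge on the line through
$p$ and $z$. If $\delta\kappa$ vanished on the whole fan, then \eqref{eq:balance}
would give $\delta A_p^\pm=0$, contrary to Lemma \ref{lem:A}. So exactly one edge
$e_l$ of the fan has $\delta\kappa_l\ne0$, and \eqref{eq:tip} holds at $p$.

\medskip
\noindent\textbf{Part 2: all coated edges lie on lines through $z$.}
In the variable $t$ of $e_l$, put $\tau=1-2t/t_0$. By \eqref{eq:DF},
\eqref{eq:Lempty} and \eqref{eq:tip},
\[
\delta L_\emptyset^\pm\equiv\pm\delta\kappa_l\,\tau I_t,\qquad
\delta L_l^\pm\equiv\pm\delta\kappa_l\,I_t\pmod{\T^2},
\]
and all other $\delta L_J^\pm$ lie in $\T^2$. Continue \eqref{eq:local} backwards
along $\alpha$ to its crossing with $e_l$. There the germs for $J=\emptyset$ and for
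$J=\{l\}$ are the continuations of $h_{C_0}^\pm$ along the first part of $\alpha$.

Let $\gamma$ be an admissible path from this crossing to a point $y$. Let $f$ be the
branch of type $+$ along $\gamma$, and let $g$ be the branch of type $-$ along
$R_l\gamma$, composed with $R_l$. Continue the identity with the sign $+$ along
$\gamma$, and the one with the sign $-$ along $R_l\gamma$. Together they take the
form
\begin{equation}\label{eq:system}
\delta\kappa_l\begin{pmatrix}\tau&1\\-1&-\tau\end{pmatrix}
\begin{pmatrix}I_tf\\ I_tg\end{pmatrix}
=\text{a sum of operators in $\T^2$ applied to transported branches}.
\end{equation}
The matrix is singular only for $t=0$ and $t=t_0$, that is, at $p$ and $z$.

Let $y\notin\{p,z\}$, and subtract the systems for two paths with the same terminal
segment. The right-hand side is then in $H^3$. So the differences of $f$ and of $g$
are in $H^2$. By Lemma \ref{lem:monodromy}, $N_v^\pm(y)=0$ for both media, every
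vertex $v$ and every $y\notin\{p,z\}$. Using a second extreme point, we get this for
every $y\ne z$. Lemma \ref{lem:mirror} now shows that $\eta_1$ and $\eta_2$ are
supported on lines through $z$.

\medskip
\noindent\textbf{Part 3: the next singularities.}
Near any point $y\ne z$ we have $h^\pm\in H^1$, with jumps in $H^2$. So Lemma
\ref{lem:vertex} defines $\nu^\pm(y)=\sigma_1(h^\pm)$. By Part 2, each term of the
sum in \eqref{eq:branch} has $P_b\in\T^2$ or $g_bz=z$. At $y\ne z$ it therefore lies
in $H^2$. Hence every branch of type $\pm$ that ends at $y$ has $\sigma_1$ equal to
$\nu^\pm(y)$.

At an extreme point $p$, the edge $e_l$ is the only coated edge of the fan in either
medium. Hence $\delta L_J^\pm\in\T^3$ for $|J|\ge2$, and $\delta L_j^\pm$ has the
symbol $-\delta a_j\omega_j^{\mp2}$ for $j\ne l$. Apply $\sigma_2$ to
\eqref{eq:system} at $y\notin\{p,z\}$. We find that
$(\nu^+(y),\nu^-(R_ly))$ is the image, under an invertible matrix, of
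\begin{equation}\label{eq:vector}
\Bigl(\sum_{j\ne l}\delta a_j\,\omega_j^{-2}\mu^-(R_jy),\
\sum_{j\ne l}\delta a_j\,\omega_j^{2}\mu^+(R_jR_ly)\Bigr).
\end{equation}
This vector vanishes unless $|y-p|=|z-p|$. Therefore, for every extreme point $p$,
\begin{equation}\label{eq:circles}
\supp\nu^\pm\subset\{p\}\cup\{y:|y-p|=|z-p|\}.
\end{equation}

By \eqref{eq:tip} some $\delta a_j$ is non-zero, and $\sum_{j=1}^s\delta a_j=0$. So
$\delta a_j\ne0$ for some $j\ne l$. The point $y=R_jz$ differs from $p$ and $z$, and
at this point the first sum in \eqref{eq:vector} has exactly one non-zero term. Hence
$\nu^+$ or $\nu^-$ is non-zero at some point $y_*\ne z$.

By \eqref{eq:circles}, every extreme point other than $y_*$ lies on the perpendicular
bisector of $y_*$ and $z$. A line contains at most two extreme points. So $\conv E$
is a triangle with vertices $p$, $p'$ and $y_*$, and $z$ is the mirror image of $y_*$
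in the line $pp'$. By Part 1, the line through $z$ and $p$ meets this triangle in a
segment. That is possible only if the angle of the triangle at $p$ is at least
$\pi/2$. The same holds at $p'$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:visible}]
Suppose that $u^\infty\equiv0$. Then $u=u^i$ outside the convex hull of
$\supp(q-1)\cup\supp\eta$.

(a) Green's formula in a large disc gives
\[
k^2\int\Im q\,|u|^2\,dx+\int|u|^2\,d(\Im\eta)=0 .
\]
So $u$ vanishes in some cell, and hence in every cell by Holmgren's theorem. This
contradicts $u^i\not\equiv0$.

(b) By Lemmas \ref{lem:vekua} and \ref{lem:transfer}, $u|_C$ extends to an entire
solution for every cell $C$. Also $u(p)=u^i(p)\ne0$. Let $n_j=\ii\omega_j$ be the
normals of the edges at $p$. The jumps of $\nabla u$ at $p$ are
$-\eta_{e_j}u(p)n_j$, and they sum to zero. This is impossible for a vertex of the
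first kind, because the directions of the coated edges lie in an open half-plane.
At a vertex of the second kind, the jumps of the Hessian are
$4a_ju(p)\,n_j\otimes n_j$, and they also sum to zero. But these matrices
$n_j\otimes n_j$ are linearly independent for at most three pairwise non-parallel
normals. So $q$ has no jump at $p$, contrary to $p\in\supp(q-1)$.
\end{proof}

\end{document}
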